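\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\gh}{\mathscr{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vin}{\mathsf{in}}
\newcommand{\vout}{\mathsf{out}}
\newcommand{\lw}{{\vdash}}
\newcommand{\rw}{{\dashv}}
\newcommand{\lb}{{[}}
\newcommand{\rb}{{]}}
\newcommand{\QL}{\overleftarrow{Q}}
\newcommand{\QR}{\overrightarrow{Q}}
\newcommand{\hole}{{\circ}}
\newcommand{\pr}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\rec}[2]{\lfloor #1,#2\rfloor}

\begin{document}

\title[Sch\"utzenberger groups and complete rewriting systems]{On the Sch\"utzenberger groups of monoids with finite complete rewriting systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
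We prove that a group is a Sch\"utzenberger group of a monoid presented by a finite complete rewriting system if and only if it is computable. In particular, a finitely generated group occurs in this way if and only if its word problem is solvable. More generally, every computable monoid, with a zero adjoined, is a local divisor of a monoid with a finite complete rewriting system. Both results follow from a completion theorem: any two finite families of computable functions that commute with each other can be realised as left and right multiplications in a single finite complete string rewriting system. The construction also shows that no recursively enumerable criterion for confluence covers all finite complete systems.
\end{abstract}

\maketitle

\section{Introduction}

A finite complete rewriting system solves the word problem of a monoid in a particularly direct way. One applies the rules in any order until none applies, and compares the results. A basic question in the subject is how much of computable algebra this method can reach. Bauer and Otto \cite{BauerOtto} showed that such word problems can be of arbitrarily high complexity. On the other hand, Squier \cite{Squier,SOK} showed that a monoid with a finite complete rewriting system is of type $\mathrm{FP}_3$ and has finite derivation type (FDT), and that a finitely presented monoid with solvable word problem may fail these conditions.

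Squier's obstructions concern presentations of the monoid itself. They leave open the possibility of finding the monoid inside a larger one that has a finite complete rewriting system. The general results known in this direction change the notion of rewriting. Bauer \cite{Bauer} solves an arbitrary solvable word problem with two systems, the normal forms of the first being fed to the second, and Dei{\ss} \cite{Deiss} embeds every finitely generated monoid with solvable word problem in a monoid with a finite complete \emph{conditional} system. For groups, it has recently been shown that higher finiteness properties impose no restriction on subgroups beyond those imposed by finite presentability \cite{BM,OAI}. Those constructions do not produce rewriting systems.

The groups that the structure theory of semigroups attaches to a monoid are its Sch\"utzenberger groups, one for each $\gh$-class. When the monoid has finitely many left and right ideals, they are closely tied to it. Such a monoid is finitely presented exactly when all its Sch\"utzenberger groups are \cite{Ruskuc}, and if it has FDT then so do all of them \cite{GMP2}. Gray, Malheiro and Pride \cite{GMP} showed that the converse of the last statement fails, even when every Sch\"utzenberger group has a finite complete rewriting system. Here we ask, with no hypothesis on ideals, what a finite complete rewriting system for a monoid says about its Sch\"utzenberger groups. Our main result gives a full answer.

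\begin{thm}\label{thm_main}
For a group $G$ the following are equivalent.
\begin{enumerate}[{\normalfont (i)}]
\item $G$ is computable.
\item $G$ is isomorphic to a Sch\"utzenberger group of a monoid presented by a finite complete rewriting system.
\item $G$ is isomorphic to a Sch\"utzenberger group of a finitely generated monoid with solvable word problem.
\end{enumerate}
In particular, a finitely generated group satisfies {\normalfont (ii)} if and only if it has solvable word problem.
\end{thm}

The substance of the theorem is that (i) implies (ii). Some comments are in order.

\medskip
\noindent $\bullet$ It is routine to make a complete system perform a computable action on \emph{one} side of a word, since a deterministic machine can be simulated by rules that do not overlap. An $\gh$-class needs actions on both sides. These commute only because two long computations happen to give the same answer, whereas confluence has to be witnessed by finitely many critical pairs. Theorem~\ref{thm_completion} below overcomes this for arbitrary commuting computable actions. No proof that they commute is built into the rules. The system is locally confluent in any case, and commutation is what makes it terminate.

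\medskip
\noindent $\bullet$ The same method applies to monoids. For every finitely generated monoid $M$ with solvable word problem there are a monoid $N$ with a finite complete rewriting system and an element $h\in N$ such that $hN\cap Nh$, with the product $xh\circ hy=xhy$, is $M$ with a zero adjoined (Theorem~\ref{thm_monoids}). If $h$ were idempotent this would embed $M$ in $N$. Our $h$ is not idempotent, and we do not settle whether such an embedding always exists. As far as we know that problem remains open.

\medskip
\noindent $\bullet$ Without the hypothesis on ideals, the results of \cite{Ruskuc,GMP2} fail as badly as possible. One monoid with a finite complete rewriting system can have any prescribed uniformly computable sequence of groups among its Sch\"utzenberger groups (Corollary~\ref{cor_family}).

\medskip
\noindent $\bullet$ Three known ideas enter the construction. We use Davis's machines that halt from every configuration \cite{Davis}, as is usual in results like \cite{BauerOtto}. We make a computation reversible by recording its history, following Bennett \cite{Bennett}. Finally, the race described below is modelled on the standard example $a\leftarrow b\rightleftarrows c\rightarrow d$ of a relation that is locally confluent but not confluent; see \cite{Huet}.

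\medskip
Section~\ref{sec_prelims} collects the definitions we need. Theorem~\ref{thm_main} is proved in Section~\ref{sec_proof}, and Section~\ref{sec_appl} contains the applications.

\section{Preliminaries}\label{sec_prelims}

\subsection*{Rewriting systems}
A rewriting system over an alphabet is a set of rules $u\to v$, where $u$ and $v$ are words. We write $\to^*$ for reduction in any number of steps, and $\eps$ for the empty word. The system is \emph{noetherian} if it has no infinite reduction, and \emph{complete} if it is also confluent. In a complete system each element of the monoid presented has exactly one irreducible representative. An \emph{overlap} is a word covered by two left hand sides that share at least one letter. It is \emph{resolvable} if the two words obtained by applying the two rules have a common descendant. A noetherian system whose overlaps are all resolvable is complete; see \cite{BookOtto}.

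\subsection*{Sch\"utzenberger groups and local divisors}
Let $N$ be a monoid and $h\in N$. The $\gh$-class of $h$ is
\[
H=\{k\in N: kN=hN \text{ and } Nk=Nh\}.
\]
Its \emph{Sch\"utzenberger group} is the quotient of $\{s\in N:Hs=H\}$ by the congruence that identifies $s$ and $t$ when $hs=ht$. The \emph{local divisor} $N_h$ is the set $hN\cap Nh$ with the product $xh\circ hy=xhy$. It is a monoid with identity $h$. Its group of units is $(H,\circ)$, and $s\mapsto hs$ induces an isomorphism from the Sch\"utzenberger group onto this group; see \cite{DK}.

\subsection*{Computability}
A group or monoid is \emph{computable} if it is isomorphic to one whose underlying set is a decidable subset of $\NN$ and whose multiplication is computable. In the finitely generated case this is equivalent to solvability of the word problem. We use the following theorem of Davis \cite{Davis}: every total computable function is computed by a deterministic one-tape Turing machine that halts from \emph{every} configuration with finitely many non-blank squares. Such a machine can be found effectively. It keeps its input and simulates a given machine afresh for $1,2,3,\dots$ steps.

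\section{Proof of Theorem~\ref{thm_main}}\label{sec_proof}

We deduce Theorem~\ref{thm_main} from the following completion theorem.

\begin{thm}\label{thm_completion}
Let $D_L$ and $D_R$ be disjoint finite sets, and let $f_j:\NN\to\NN$ $(j\in D_L\cup D_R)$ be total computable functions with $f_\ell f_r=f_rf_\ell$ for all $\ell\in D_L$ and $r\in D_R$. There is a finite complete rewriting system $R$, over an alphabet containing $D_L$, $D_R$ and letters $a,\lb,\rb,0$, such that $0$ represents a zero and, for all $n\in\NN$:
\begin{enumerate}[{\normalfont (i)}]
\item the words $0$ and $[a^n]$ are irreducible;
\item $\ell[a^n]\to^*[a^{f_\ell(n)}]$ and $[a^n]r\to^*[a^{f_r(n)}]$ for $\ell\in D_L$ and $r\in D_R$;
\item $[a^n]x\to^*0$ for every letter $x\notin D_R$.
\end{enumerate}
\end{thm}

We write $M^0$ for the monoid $M$ with a new zero adjoined.

\begin{prop}\label{prop_local}
For every computable monoid $M$ there are a monoid $N$ with a finite complete rewriting system and an element $h\in N$ such that $N_h\cong M^0$.
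\end{prop}

\begin{proof}
List $M$ computably as $g_0=1,g_1,g_2,\dots$, with repetitions allowed. Identify $\NN\times M\times\NN$ with $\NN$ by a computable bijection. Let $D_L=\{\ell_1,\ell_2\}$ and $D_R=\{r_1,r_2\}$, and let the four corresponding functions send $(\alpha,g,\beta)$ to
\[
(\alpha+1,g,\beta),\quad (0,g_\alpha g,\beta),\quad (\alpha,g,\beta+1),\quad (\alpha,gg_\beta,0)
\]
respectively. The first two commute with the last two. Let $N$ be the monoid given by Theorem~\ref{thm_completion}. We identify each triple with the corresponding element $[a^n]$ of $N$, and put $h=(0,1,0)$.

The set $hN$ consists of $0$ and the triples $(0,g,\beta)$. Since $hr_2=h$, every element of $Nh$ is fixed by right multiplication by $r_2$, and for a triple this forces $\beta=0$. Conversely, $(0,g_\alpha,0)=\ell_2\ell_1^\alpha h=hr_1^\alpha r_2$. So $N_h$ consists of $0$ and the triples $(0,g,0)$, and
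\[
(0,g_\alpha,0)\circ(0,g_\beta,0)=\ell_2\ell_1^\alpha hr_1^\beta r_2=(0,g_\alpha g_\beta,0).\qedhere
\]
\end{proof}

Taking groups of units shows that (i) implies (ii) in Theorem~\ref{thm_main}, and clearly (ii) implies (iii). Assume (iii), and let $H$ be the relevant $\gh$-class, with $h\in H$. The shortlex least representatives of the elements of $H$ form a recursively enumerable set, which is finite or in computable bijection with $\NN$. To compute $k\circ k'$, search for $y$ with $hy=k'$ and return $ky$. This gives (i).

It remains to prove Theorem~\ref{thm_completion}. From now on $\ell$ ranges over $D_L$, $r$ over $D_R$, $j$ over $D_L\cup D_R$ and $i$ over $\{1,2\}$.

\subsection*{Outline of the proof of Theorem~\ref{thm_completion}}
A letter $\ell$ or $r$ next to $[a^n]$ sends a token across the word. If the token finds the far bracket idle, it locks that bracket and starts a Turing machine. The difficulty arises when both tokens are under way at once. Then both outcomes, `$\ell$ first' and `$r$ first', must remain reachable.

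In that case the two tokens bounce between the ends of the word, and one of them simulates both outcomes on two tracks as it goes. This is the \emph{race}. At any moment either token may catch the other, and the identity of the catcher selects an outcome. A catch can always be postponed by one step, which is why the overlaps are resolvable. The race stops by itself when the two tracks agree.

An arbitrary word may resemble the middle of a race and yet have unrelated tracks. So a catch does not discard a track at once. It first starts a checker, which runs a copy of the simulation backwards to its beginning. If the checker succeeds, a \emph{front} crosses the word and replaces it by the selected track. If the race ends with different tracks, then it too runs backwards, and on reaching its beginning it starts again. A race that starts from its beginning ends in agreement, since $f_\ell f_r=f_rf_\ell$, so this cannot go on for ever.

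\subsection*{The alphabet}
Apart from $0$, the letters are the edges of a finite directed graph. Its vertices are $\vin$, $\vout$ and the four subsets of $\{1,2\}$. A subset records which kinds of token lie to the left. The cells, the states $t$, and the tape letters and heads are specified below.
\begin{center}
\begin{tabular}{|l|l|}
\hline
Letters & Source and target\\ \hline\hline
\emph{requests} $\ell$, and a letter $e$ & loops at $\vin$\\
\emph{requests} $r$ & loops at $\vout$\\
\emph{brackets} $\lb$ and $\rb$ & $\vin\to\{1\}$ and $\{1\}\to\vout$\\
\emph{walls} $\lw$ and $\rw_j$ & $\vin\to\varnothing$ and $\{1,2\}\to\vout$\\
\emph{cells} & a loop at each subset\\
\emph{first tokens} $p_\ell$, $P_t$, $J_t$ & $T\to T\cup\{1\}$, where $1\notin T$\\
\emph{second tokens} $\QL$, $\QR$, $V^i_t$ & $T\to T\cup\{2\}$, where $2\notin T$\\
\emph{fronts} $A_{i,d}$ $(d=0,1)$ & $\{1\}\to$ any vertex\\
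\emph{fronts} $B_\eps$, $B_\ell$, $C_1$, $E$ & $\varnothing\to$ any vertex\\
\emph{front} $C_2$ & $\varnothing$ or $\{2\}\to$ any vertex\\
\emph{tape letters} & loops at $\varnothing$ and at $\{1,2\}$\\
\emph{heads} other than $m'$ & $\varnothing\to\{1,2\}$\\
the \emph{head} $m'$ & $\{1\}\to\{1,2\}$\\ \hline
\end{tabular}
\end{center}
Thus one name may stand for several edges. Unless we say otherwise, a displayed rule stands for all ways of reading its left hand side as a path, and the right hand side is read as the path with the same endpoints. Every right hand side will be either $0$ or a non-empty path with those endpoints. The letter $a$ in Theorem~\ref{thm_completion} is the copy at $\{1\}$ of a cell $a$. We write $\rw$ for any $\rw_j$. Tokens, fronts and heads are called \emph{active}.

The only rules whose left hand sides are not paths are
\begin{equation}\tag{Z}
xy\to0\quad\text{whenever the two-letter word $xy$ is not a path}.
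\end{equation}
These include $x0\to0$ and $0x\to0$.

\subsection*{The basic rules}
Two of the cells are called $a$ and $\#$. The set $S$ of \emph{basic rules} consists of
\begin{align}
&\ell\,\lb\to\lw\,\#\,p_\ell, && \rb\,r\to\QL\,\rw_r, \tag{S1}\\
&p_\ell\,a\to a\,p_\ell, && a\,\QL\to\QL\,a, \tag{S2}\\
&p_\ell\,\rb\to B_\eps\,\rw_\ell, && \lb\,\QL\to\lw\,q, \tag{S3}\\
&a\,B_\eps\to B_\eps\,a, && \#\,B_\eps\to E\,\lw\,q,\qquad \lw\,E\to e, \tag{S4}\\
&e\,y\to y && (y\text{ any letter with source }\vin), \tag{S5}
\end{align}
and the machine rules below. In (S4) the front $B_\eps$ has target $\{1,2\}$ and $E$ has target $\vin$.

Take a Turing machine that halts from every configuration and that, started in state $k_0$ on the last symbol of $\bar a^n\bar\jmath$, halts with exactly $f_j(n)$ symbols $\bar a$ on its tape. The tape letters are its symbols. The heads are $q$, $m$, $m'$ and the pairs $(k,x)$ of a state and a symbol. Below, $y$ ranges over the tape letters. The machine is started by
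\[
q\,a\to\bar a\,q,\qquad q\,\rw_j\to(k_0,\bar\jmath)\,\rw_j .
\]
An instruction that in state $k$ replaces $x$ by $x'$, moves right and enters $k'$ gives
\[
(k,x)\,y\to x'\,(k',y),\qquad (k,x)\,\rw\to x'\,(k',\mathrm{blank})\,\rw .
\]
An instruction that moves left gives the mirror images of these rules, with $\lw$ for $\rw$. For a halting pair $(k,x)$ we take $y\,(k,x)\to m\,y\,x$ and $\lw\,(k,x)\to\lw\,m\,x$. Finally,
\begin{gather*}
y\,m\to m\,y,\qquad \lw\,m\to\lb\,m',\qquad m'\,\rw\to\rb,\\
m'\,\bar a\to a\,m',\qquad m'\,y\to m'\quad(y\ne\bar a).
\end{gather*}
Thus $\lw\,q\,a^n\rw_j\to^*[a^{f_j(n)}]$. Every basic rule has a left hand side of length two. Let $\Sigma$ be the set of edges occurring in basic rules. Given $\ell$, $r$ and $n$, the two outcomes are the paths
\[
W_1=\lw\,q\,a^n\,\rw_\ell\,r,\qquad W_2=\ell\,\lw\,q\,a^n\,\rw_r .
\]

\begin{lem}\label{lem_basic}
The system $S$ is noetherian, and it performs the reductions in Theorem~\ref{thm_completion}{\normalfont(ii)}. Rightmost reduction in $S$ takes $W_1$ and $W_2$ to the same irreducible word.
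\end{lem}

\begin{proof}
No basic rule creates a request. So in any reduction (S1) is used finitely often, and only finitely many active letters appear. No head can reach the tape letters of another. Hence a head that has left the state $q$ makes finitely many moves and creates finitely many cells. There are therefore only finitely many cells, and each of $p_\ell$, $\QL$, $B_\eps$, $q$ passes each cell at most once. So $S$ is noetherian.

The remaining statements follow by applying the rules. Rightmost reduction takes $W_1$ through $[a^{f_\ell(n)}]r$ to $[a^{f_rf_\ell(n)}]$, and $W_2$ through $\ell[a^{f_r(n)}]$ to $[a^{f_\ell f_r(n)}]$.
\end{proof}

\subsection*{A transducer that simulates both outcomes}
Let $\square$ be a padding symbol. The \emph{live contents} are two symbols $a$, $\#$ and the pairs $\pr{\sigma_1}{\sigma_2}$ with $\sigma_i\in\Sigma\cup\{\square\}$. For words $u_1,u_2$ over $\Sigma\cup\{\square\}$, we write $\pr{u_1}{u_2}$ for the word of pairs obtained after padding the shorter one on the left. The \emph{sweep states} are of three kinds.
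\begin{itemize}
\item \emph{Loading} states $(\ell;u_1,u_2)$, where $u_1\in\Sigma^2$ and $u_2\in\Sigma$. Those of the form $o_{\ell,r}=(\ell;\rw_\ell\,r,\rw_r)$ are called \emph{initial}.
\item One \emph{clearing} state $b$.
\item \emph{Running} states $(u_1,g_1;u_2,g_2)$, where $u_i$ is a word of length at most $3$ over $\Sigma\cup\{\square\}$ and $g_i\in\{0,1\}$. Put $z_g=(\eps,g;\eps,g)$. There are two further running states $s_b$ and $s_{z_1}$, which are copies of $(\square\square,0;\square\square,0)$ and behave exactly as it does.
\end{itemize}
Put $Z=\{b,z_0,z_1\}$. The transducer reads from right to left, using $u_1$ and $u_2$ as queues. For a live content $\gamma$ and a sweep state $s$ we define $\delta(\gamma,s)=(s',w)$, where $s'$ is a sweep state and $w$ is a non-empty word of live contents.
\begin{itemize}
\item Let $s=(\ell;u_1,u_2)$. If $\gamma\ne\#$, write $au_i=u_i'\sigma_i$ with $\sigma_i$ a letter and $a$ the copy at $\{1,2\}$. Then $s'=(\ell;u_1',u_2')$ and $w=\pr{\sigma_1}{\sigma_2}$. If $\gamma=\#$, then $s'=b$ and $w=\#\pr{\lw\,q\,u_1}{\ell\,\lw\,q\,u_2}$.
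\item If $s=b$, then $s'=b$ and $w=\pr\square\square$.
\item Let $s=(u_1,g_1;u_2,g_2)$ and $\gamma=\pr{\sigma_1}{\sigma_2}$. For each $i$ form $\sigma_iu_i$. If $g_i=0$, $|u_i|=2$ and the first two letters of $\sigma_iu_i$ are the left hand side of a basic rule, apply that rule and set $g_i=1$. Now remove the last symbol of each of the two words. The pair of removed symbols is $w$, and what remains, with the new flags, is $s'$.
\item Let $s=(u_1,g_1;u_2,g_2)$ and $\gamma\in\{a,\#\}$. Then $w=\#\pr{u_1}{u_2}$ and $s'=z_g$, where $g=\max(g_1,g_2)$.
\end{itemize}
Let $K$ be the greatest length of a word $w$ occurring here.

A \emph{content} is a live content, a \emph{record} $\rec\gamma s$ with $\gamma$ live and $s$ a sweep state, or the \emph{hole} $\hole$. Define homomorphisms $\pi_i$ from words of contents to $\Sigma^*$ by sending $\pr{\sigma_1}{\sigma_2}$ to $\sigma_i$, with $\square$ read as $\eps$, and every other content to $\eps$. Put $\chi(\gamma)=1$ if $\pi_1(\gamma)=\pi_2(\gamma)$, and $\chi(\gamma)=0$ otherwise. For a loading or running state $s$, let $\pi_i(s)$ be $u_i$ with its padding deleted. Put $\pi_i(b)=\eps$.

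\subsection*{\boldmath The automaton $\cA$}
The automaton $\cA$ moves to and fro on a word of contents between two walls. Its states are as follows, where $s$ is a sweep state, $z\in Z$, $d\in\{0,1\}$, and $u$ is a word of live contents with $|u|\le K$.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & moving left & moving right\\ \hline
\emph{forward} states & $s$ & $z^d$\\
\emph{backward} states & $z^-$ & $(s,u)$\\ \hline
\end{tabular}
\end{center}
There are also \emph{halted} states $(s,u)^\dagger$, with $|u|\le K+1$, which do not move. The forward moves are these.
\begin{enumerate}[(M1)]
\item $\gamma\,s\mapsto s'\,w\,\rec\gamma s$ if $\gamma$ is live and $\delta(\gamma,s)=(s',w)$, and $\gamma\,s\mapsto s\,\gamma$ if $\gamma$ is not live.
\item $\lw\,z\mapsto\lw\,z^1$ for $z\in Z$, and $\lw\,s\mapsto0$ if $s$ is loading. For every other sweep state, $\lw\,s\mapsto\lw\,(s,\eps)$.
\item $z^d\,\gamma\mapsto\gamma\,z^{d\chi(\gamma)}$.
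\item At $z^1\,\rw$ the automaton \emph{finishes}. Also $z_0^0\,\rw\mapsto z_0^-\,\rw$, and $z^0\,\rw\mapsto s_z\,\rw$ for $z\ne z_0$.
\end{enumerate}
The backward moves are these.
\begin{enumerate}[(M1)]
\setcounter{enumi}{4}
\item $\gamma\,z^-\mapsto z^-\,\gamma$ and $\lw\,z^-\mapsto\lw\,(z,\eps)$.
\item $(s,u)\,\hole\mapsto\hole\,(s,u)$, and $(s,u)\,\gamma\mapsto\hole\,(s,u\gamma)$ if $\gamma$ is live. The state $(s,\eps)$ passes over records without change. If $\delta(\gamma,s)=(s',w)$, then $(s',w)\,\rec\gamma s\mapsto\gamma\,(s,\eps)$.
\item $(s_z,\eps)\,\rw\mapsto z^-\,\rw$, and $(o,\eps)\,\rw\mapsto o\,\rw$ for initial $o$. The latter move is a \emph{restart}.
\end{enumerate}
In the remaining cases the automaton halts, as follows. If $|u\gamma|=K+1$ in (M6), the new state is $(s,u\gamma)^\dagger$. If $(s,u)$ meets a record not covered by (M6), it passes over the record and becomes $(s,u)^\dagger$. If it meets $\rw$ and (M7) does not apply, it becomes $(s,u)^\dagger$ in place. So a state that is not halted has exactly one move at whatever content or wall it faces.

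The \emph{$i$th projection} of a configuration in a sweep state is obtained by applying $\pi_i$ to the contents and to the state, in the order in which they stand. A state $z^d$ contributes $\eps$.

\begin{lem}\label{lem_automaton}
\begin{enumerate}[{\normalfont (i)}]
\item Started at the right wall in the state $o_{\ell,r}$, on any word of contents, $\cA$ stays in forward states and eventually finishes or yields $0$. For some $n$, from the end of the first sweep onwards its $i$th projection is always an $S$-descendant of $W_i$.
\item Every run of $\cA$, from any configuration, is finite.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\#$ does not occur, the first sweep yields $0$. Otherwise let $n$ be the number of live contents to the right of the last $\#$. After the first sweep the live contents spell $\pr\square\square^k\,\#\,\pr{W_1}{W_2}$ for some $k$, and the state is $b$.

Each later sweep applies the rightmost applicable basic rule, if there is one, to each of the two tracks to the right of $\#$. It also appends $\square\square$ to the right of both tracks, and may pad them on the left. So the two words remain free of internal padding, and their right ends remain aligned. The sweep ends in $z_1$ if it applied a rule, and in $z_0$ otherwise. By Lemma~\ref{lem_basic} both words eventually become irreducible, and when they are both irreducible they are equal. The tracks then coincide, and the next pass to the right finishes. In particular $z_0^0\,\rw$ never occurs.

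(ii) A full sweep that starts in some $s_z$ stays in running states, and changes the projections only by basic rules. It is followed by another forward sweep only if it ends in $z_1$, and then it has applied at least one rule. Since $S$ is noetherian, every sequence of consecutive forward moves is finite.

Backward moves create no records. A full backward pass from $(z,\eps)$ to some $(s_{z'},\eps)$ consumes at least one. So every sequence of consecutive backward moves is finite too. Such a sequence ends by halting or by a restart, and after a restart (i) applies.
\end{proof}

\subsection*{The rules for tokens}
A \emph{cell} is an ordered pair of contents, called its first and second \emph{layers}. It is \emph{diagonal} if they are equal. The cells $a$ and $\#$ are $(a,a)$ and $(\#,\#)$. There is a token $J_t$ for every state $t$ of $\cA$, a token $P_t$ for every $t$ that is not halted, and tokens $V^1_t,V^2_t$ for every backward or halted $t$. They move in the direction of $t$. The tokens $p_\ell$ and $\QR$ move right, and $\QL$ moves left. We drop indices and arrows when they do not matter.

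For a state $t$ that is not halted, define a backward state $\hat t$ by $\hat s=(s,\eps)$ for sweep states, $\widehat{z^d}=z^-$, and $\hat t=t$ if $t$ is backward.
\begin{enumerate}[(T1)]
\item \emph{Moves of $J$, $V$ and $P$.} The token $J$ makes the moves of $\cA$ on the first layer. When (M1) replaces $\gamma$ by $w\rec\gamma s$, the record goes into the old cell, and $w$ goes into new cells whose second layers are holes. The token $V$ makes the moves of $\cA$ on the second layer. The token $P$ moves only at diagonal cells and walls, and makes the moves of $\cA$ on both layers at once. There are three special cases. Where $\cA$ halts, the rule for $P$ has right hand side $0$. Where $\cA$ finishes, we take
\[
P_{z^1}\,\rw\to C_2,\qquad J_{z^1}\,\rw\to C_2 .
\]
Where $\cA$ restarts, the rule for $V$ is instead the \emph{launch}
\[
V^i_{(o,\eps)}\,\rw\to A_{i,1}.
\]
\item \emph{Moves of $Q$.} The token $Q$ passes over every diagonal cell, and reverses direction at a wall. If $Q$ and one of $p$, $P$ are adjacent and moving towards each other, they change places.
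\item \emph{Start of a race.} $p_\ell\,\rw_r\to P_o\,\rw_r$, where $o=o_{\ell,r}$.
\item \emph{Catches.} If $P_t$ and $Q$ are adjacent and moving in the same direction, they are replaced by $J_tV^i_{\hat t}$. Here $i=1$ if $P_t$ is the one behind, and $i=2$ if $Q$ is. Also $\QR\,p_\ell\to B_\ell$.
\item \emph{The tokens $J$ and $V$ ignore each other.} We take $VJ\to JV$. For each rule $Jx\to\omega$ of (T1) we add $JVx\to V\omega$, and for each rule $xV\to\omega$ of (T1) we add $xJV\to\omega J$. If both tokens are halted, $JV\to0$.
\item \emph{Mixed pairs.} Call $\{p,V\}$, $\{P,V\}$ and $\{J,Q\}$ \emph{mixed}. For a mixed pair $\{x,y\}$ we take $xy\to0$ whenever $x$ is not moving left and $y$ is not moving right.
\end{enumerate}

\subsection*{The rules for fronts}
Fronts move left. To say that a front $F$ \emph{passes} $x$, \emph{emits} $v\in\Sigma^*$ and \emph{becomes} $F'$ means the following. If $v$ is a path, possibly empty, ending at the target of $F$, there is a rule $xF\to F'v$. Otherwise there is a rule $xF\to0$.

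At a cell with first layer $\gamma$, fronts behave as follows.
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Front & Content & Emits & Becomes\\ \hline\hline
$A_{i,d}$ & any & $\pi_i(\gamma)$ & $A_{i,d\chi(\gamma)}$\\
$C_i$ & any & $\pi_i(\gamma)$ & $C_i$\\
$B_x$ $(x\in D_L\cup\{\eps\})$ & live, not $\#$ & $a$ (the copy at $\{1,2\}$) & $B_x$\\
$B_x$ & $\#$ & $x\,\lw\,q$ & $E$\\
$B_x$ & not live & $\eps$ & $B_x$\\
$E$ & any & $\eps$ & $E$\\ \hline
\end{tabular}
\end{center}
The first two rules of (S4) are instances of these. To each sweep state $s$ we attach fronts $\mu_i(s)$. If $s=(\ell;u_1,u_2)$, then $\mu_1(s)=B_\eps$ and $\mu_2(s)=B_\ell$. We put $\mu_i(b)=E$, and $\mu_i(s)=C_i$ for running $s$. The other rules for fronts are as follows.
\begin{enumerate}[(F1)]
\item The front $A_{i,d}$ passes $J_t$. If $t$ is a sweep state $s$, it emits $\pi_i(s)$ and becomes $\mu_i(s)$. If $t$ is $(s,u)$ or $(s,u)^\dagger$, it emits $\pi_i(s)\pi_i(u)$ and becomes $\mu_i(s)$. For other $t$ it emits $\eps$, and it becomes $C_2$ if $t=z^1$ and $d=1$, and $C_i$ otherwise.
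\item $p\,A_{i,d}\to0$ and $P\,A_{i,d}\to0$.
\item The front $C_2$ passes any second token, emits $\eps$ and remains $C_2$.
\item $\lw\,F\to e$ if $F$ is $C_1$, $C_2$ or $E$ with target $\vin$. For every other front $F$ with source $\varnothing$, $\lw\,F\to0$.
\end{enumerate}
Comparing the table with the definition of $\delta$ gives the following fact.
\begin{quote}
$(\ast)$ If $\delta(\gamma,s)=(s',w)$, then at $\gamma$ the front $\mu_i(s)$ becomes $\mu_i(s')$ and emits a word $v$ such that $v\,\pi_i(s)$ equals $\pi_i(s')\pi_i(w)$, or reduces to it by one basic rule.
\end{quote}

Let $R$ consist of (Z), the basic rules, and the rules for tokens and fronts. It is finite. Conditions (i) and (iii) of Theorem~\ref{thm_completion} hold by inspection, and (ii) holds by Lemma~\ref{lem_basic}. We must show that $R$ is complete.

\subsection*{Resolving the overlaps}

\begin{lem}\label{lem_confluent}
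Every overlap of $R$ is resolvable. This holds whether or not the functions $f_\ell$ and $f_r$ commute.
\end{lem}

\begin{proof}
Every rule has right hand side $0$ or replaces a path by a non-empty path with the same endpoints. So an overlap involving (Z) reduces to $0$ both ways. For the same reason an overlap involving (S5) is resolvable, since $e$ can still be deleted after the other rule has been applied.

All other overlaps are paths. The machine rules take part in none of them. Indeed, each head reads in one direction only, and it reads loops at $\varnothing$ on its left and loops at $\{1,2\}$ on its right. No other active letter can read the same letter from the other side.

Each token also reads cells and walls in one direction only. A path of cells and tokens contains at most one token of each kind, and no front has source $\{1,2\}$. So an overlap shares a bracket, or involves a first and a second token, or involves one token and a front. This leaves six cases.

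\smallskip
\noindent\emph{Case 1: a shared bracket.} The overlaps are $p_\ell\,\rb\,r$ and $\ell\,\lb\,\QL$. By (S3) they reduce to $B_\eps\,\rw_\ell\,r$ and $\ell\,\lw\,q$. Starting instead with (S1), and writing $o=o_{\ell,r}$, we get
\begin{gather*}
p_\ell\,\QL\,\rw_r\to\QL\,p_\ell\,\rw_r\to\QL\,P_o\,\rw_r\to J_o\,V^1_{(o,\eps)}\,\rw_r\to J_o\,A_{1,1}\to B_\eps\,\rw_\ell\,r,\\
\lw\,\#\,p_\ell\,\QL\to^*\lw\,\QL\,\#\,p_\ell\to^*\lw\,\#\,\QR\,p_\ell\to\lw\,\#\,B_\ell\to\lw\,E\,\ell\,\lw\,q\to^*\ell\,\lw\,q .
\end{gather*}

\smallskip
\noindent\emph{Case 2: $p$ and $Q$.} If they approach a cell from opposite sides, then in either order they pass the cell and each other, with the same result. The other overlaps are $\QR\,p_\ell\,a$ and $\QR\,p_\ell\,\rw_r$. The first reduces to $B_\ell\,a$ both ways. The second reduces to $B_\ell\,\rw_r$ by (T4), and after (T3) we have
\[
\QR\,P_o\,\rw_r\to^*P_o\,\QL\,\rw_r\to J_o\,V^2_{(o,\eps)}\,\rw_r\to J_o\,A_{2,1}\to B_\ell\,\rw_r .
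\]

\smallskip
\noindent\emph{Case 3: $P$ and $Q$.} The token $P$ has a move at every cell that $Q$ can pass, and $Q$ can pass every cell that $P$ writes. So if they approach a cell from opposite sides, the order of their moves is immaterial.

Otherwise a catch overlaps a move of the leading token at a diagonal cell or a wall. Let $t$ be the state of $P$, and consider the move of $\cA$ from $t$ at that cell or wall. After the leader has moved, the other token can follow; at a wall they first change places. If the move yields $0$, both branches reduce to $0$. If it finishes, both reduce to $C_2$ by (F3). If it halts, then $P$ yields $0$, while after the catch $J$ and $V$ halt side by side and also yield $0$.

In the remaining cases let $t'$ be the new state. In the branch where the leader moves first, the same token is again behind and can catch it. We obtain $J_{t'}V^i_{\widehat{t'}}$ at the new position, with the move made on both layers. Call this word $X$. In the branch where the catch comes first, let $J$ move. We obtain a word $Y$ in which the move has been made on the first layer only, and $V^i_{\hat t}$ stands at the old position.

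If the move is backward and is not a restart, then $V$ can make the same move, and $Y\to^*X$. If it is a restart, the last move of (M2), or the move $z_0^0\mapsto z_0^-$, then $\widehat{t'}=\hat t$ and the two words agree, up to $VJ\to JV$. For every other forward move, $V$ undoes it on the second layer, and $X\to^*Y$ up to the same exchange. Indeed, (M6) undoes (M1), (M5) undoes (M2) and (M3), and (M7) undoes (M4). For (M1) at a live content, note that $V$ leaves holes in place of $w$ and restores $\gamma$ in the cell holding the record. This is exactly the second layer of $Y$.

\smallskip
\noindent\emph{Case 4: $J$ and $V$.} By (T5), every move available from $VJ$ is available from $JV$. So we need only compare a move of $J$ with a move of $V$ at the same cell or wall. At a cell they commute, because they act on different layers, and $V$ passes without change over the holes in the cells that $J$ inserts. At the left wall they change state independently, or $J$ yields $0$ in both orders.

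At the right wall, two changes of state commute. If $J$ finishes and $V$ changes state, both branches reduce to $C_2$ by (F3). Suppose $V$ launches $A_{i,1}$. If $J$ finishes, its state is $z^1$, so by (F1) both branches again reduce to $C_2$. Otherwise $J$ halts, or changes from $z^0$ to $z^-$ or $s_z$, from $(s_z,\eps)$ to $z^-$, or from $(o,\eps)$ to $o$. In each case (F1) treats the two states alike.

\smallskip
\noindent\emph{Case 5: a mixed pair.} Because of the conditions on directions, the rules (T6) overlap no move. So the two tokens approach a cell from opposite sides. After either has moved, the word contains $0$ or (T6) applies.

\smallskip
\noindent\emph{Case 6: a token and a front.} For a second token the front is $C_2$. It deletes the token and reads only first layers, which the token does not change, so both branches agree. For $p$ or $P$ the front is $A_{i,d}$, and both branches reduce to $0$ by (F2).

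There remains a move of $J$ followed by $A_{i,d}$. In each branch let the front pass all the cells and the token. It suffices to show that it becomes the same front, and that the words emitted are equal or differ by one basic rule. Indeed, one of these words is then a path ending at the target of $A_{i,d}$ if and only if the other is, and if neither is, both branches give $0$.

For (M1) at a live content this is $(\ast)$. It is also $(\ast)$ for the move of (M6) that consumes a record, since (F1) treats $(s',w)$ as it would treat $s'$ followed by $w$. The other moves of (M1), (M5) and (M6) at a cell, halting included, change neither the word emitted nor the resulting front.

For (M3), the exceptional clause of (F1) applies in one branch exactly when it applies in the other, namely when the flag of $J$, the flag of the front and $\chi(\gamma)$ all equal $1$. In that case $\pi_1(\gamma)=\pi_2(\gamma)$, so the words emitted agree.

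Finally let $J$ be at the left wall. If its state is loading, it yields $0$, and so does the other branch by (F4). The last move of (M2) is invisible to (F1). For the moves $z\mapsto z^1$ and $z^-\mapsto(z,\eps)$, nothing is emitted and the front becomes $C_1$, $C_2$ or $E$. The rule (F4) treats these three alike.
\end{proof}

\subsection*{Termination}
Call a path \emph{good} if it has no infinite reduction avoiding the letter $0$. By K\"onig's lemma a good path $u$ has a longest such reduction, of length $\nu(u)$ say. The pair $(\nu(u),|u|)$ decreases lexicographically when $u$ is reduced to another path or replaced by a proper factor.

It suffices to prove that every path is good. Indeed, any word is a product of zeros and maximal paths. Each step then lowers the multiset of the pairs attached to these paths, or leaves it unchanged and removes a zero. So from now on we consider only reductions of paths that avoid $0$. We follow individual letters through a reduction. A token keeps its identity as it changes from $p$ to $P$ to $J$, or from $Q$ to $V$, and a front keeps its identity when it becomes another front.

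\begin{lem}\label{lem_fronts}
Every path that does not visit $\vout$ is good. Consequently, in a reduction of any path, each front moves only finitely often.
\end{lem}

\begin{proof}
Such a path never contains a right bracket or a right wall, so no new front of type $A$ or $C$ appears. We use induction on the number of fronts of these two types.

Suppose there are none. Then no second token is created. A request can be emitted only by a front $B_\ell$, and each new $B_\ell$ consumes a second token. Hence only finitely many active letters ever appear. There are finitely many catches, and with no right wall each token changes direction finitely often. Consider the reduction after all these events.

A head that has left the state $q$ makes finitely many moves. Apart from those moves, cells are created only by first tokens and fronts that move left, and each places the new cells on its own right. These letters keep their relative order. If some of them created infinitely many cells, the leftmost such letter would have only finitely many cells to pass, which is absurd. So there are finitely many cells, and each token, front or head $q$ passes each of them at most once. Only finitely many exchanges of tokens and uses of (S5) can occur between moves. So the reduction is finite.

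For the inductive step, let $F$ be the leftmost front of type $A$ or $C$. The path to its left is good. While $F$ exists, that path changes only by being reduced or by losing its last letter. So $F$ moves finitely often. After its last move it has disappeared, or has type $B$ or $E$, or separates two paths that do not interact. In each case the inductive hypothesis applies.

For the last statement, only loops leave $\vout$, so the path to the left of any front does not visit $\vout$. It is therefore good, and the argument just given applies.
\end{proof}

\begin{lem}\label{lem_noetherian}
The system $R$ is noetherian.
\end{lem}

\begin{proof}
Fix a reduction of a path. We first show that only finitely many active letters appear in it.

An \emph{exit} is a finish, a launch, or a use of $\QR\,p_\ell\to B_\ell$. Call a finish \emph{regular} if the finishing token went through (T3) during the reduction. Call a launch \emph{regular} if its token $V$ came from a catch with such a token. All exits of the third kind are regular. Fronts emit only letters of $\Sigma$, so they never emit $P$, $J$ or $V$. Hence there are only finitely many irregular exits.

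Each regular exit \emph{uses} two tokens, one of each kind. For the third kind these are $\QR$ and $p_\ell$. For a launch they are $V$ and its partner $J$. For a finish they are the finishing token and the second token lying between the two walls that it has visited. No token is used twice. Indeed, a used token that survives has only cells between itself and the new front, until that front deletes it. So it never again meets a right wall or a token of the other kind.

A \emph{claim} is a request or a token, where a request and the token it becomes under (S1) count as the same claim. Basic rules create no claims, and each of $W_1$, $W_2$ contains exactly one. New claims arise only by emission, and the fronts $B_\eps$ and $E$ emit none.

The front created by a regular exit emits at most one claim. This is clear for $B_\ell$. In the other cases the first token is performing a run of the kind in Lemma~\ref{lem_automaton}(i) on the first layer. If the front meets it during its first sweep, the front emits a suffix of some $W_i$. Otherwise it emits a suffix of one of the two projections, which is an $S$-descendant of $W_1$ or $W_2$. Here we use that $A_{1,d}$ becomes $C_2$ only when all that it has emitted agrees with the second projection.

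By Lemma~\ref{lem_fronts}, the fronts present at the start and those from irregular exits emit finitely many letters in all. So there is a constant $c$ such that, when $k$ regular exits have occurred, at most $c+k$ claims have ever existed. These exits have used $2k$ different claims, and so $k\le c$. Thus there are finitely many exits and finitely many tokens. Every other new front comes from a token by (S3), or is emitted by a front of type $A$ or $C$. Every new head comes from a token or is emitted by a front. By Lemma~\ref{lem_fronts}, the number of active letters is finite.

From some point on, therefore, no active letter appears or disappears, no front moves, and (T3) and (T4) are not used. Each head then makes finitely many moves, by the choice of the Turing machine. After that, the tokens lie in fixed stretches consisting of cells and at most one token of each kind.

Second tokens create no cells and do not alter first layers. So a first token either is a $p$, moving in one direction, or performs part of a run of $\cA$. By Lemma~\ref{lem_automaton}(ii) it moves finitely often. After its last move, a token $V$ in the same stretch performs part of a run of $\cA$ on the second layer, and so also moves finitely often. A token $Q$ can now change places with the first token at most once. It cannot travel from one wall to the other without doing so, since a stretch that joins the two walls contains a first token. So $Q$ too moves finitely often. Only finitely many uses of (S5) and of $VJ\to JV$ remain possible, and the reduction is finite.
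\end{proof}

By Lemmas~\ref{lem_confluent} and~\ref{lem_noetherian} the system $R$ is complete. This proves Theorem~\ref{thm_completion}, and with it Theorem~\ref{thm_main}.

\section{Applications}\label{sec_appl}

\subsection*{Word problems of monoids}
The next result characterises solvability of the word problem by ordinary finite complete systems, with neither phases nor conditions.

\begin{thm}\label{thm_monoids}
For a monoid $M$ generated by a finite set $X$ the following are equivalent.
\begin{enumerate}[{\normalfont (i)}]
\item $M$ has solvable word problem.
\item $M^0$ is isomorphic to a local divisor of a monoid with a finite complete rewriting system.
\item There are a finite complete rewriting system, whose alphabet contains two copies $X_L$ and $X_R$ of $X$, and a word $h$, with the following property. For $u,v,u',v'\in X^*$, the words $u_Lhv_R$ and $u'_Lhv'_R$ have the same normal form if and only if $uv=u'v'$ in $M$.
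\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{prop_local} shows that (i) implies (ii). To see that (i) implies (iii), identify $M\times\NN$ with $\NN$, let $X_L$ and $X_R$ act by left and right multiplication on the first coordinate, and apply Theorem~\ref{thm_completion}. Take $h$ to be the word corresponding to $(1,0)$.

Clearly (iii) implies (i). If (ii) holds, write each generator $x\in X$ as $hy_x$. Then $x_1\cdots x_k$ corresponds to $hy_{x_1}\cdots y_{x_k}$, and equality of such elements is decidable. So (ii) implies (i).
\end{proof}

\subsection*{Monoids with infinitely many ideals}
A sequence of groups is \emph{uniformly computable} if membership and multiplication in its $k$th term are computed by a single algorithm that takes $k$ as an extra input.

\begin{cor}\label{cor_family}
For every uniformly computable sequence of groups $G_0,G_1,\dots$ there is one monoid with a finite complete rewriting system that has every $G_k$ as a Sch\"utzenberger group.
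\end{cor}

\begin{proof}
Repeat the proof of Proposition~\ref{prop_local} with the disjoint union of the sets $\NN\times G_k\times\NN$. The four functions preserve each of these sets, so the local divisor at the triple $(0,1,0)$ of the $k$th set is $G_k^0$.
\end{proof}

For example, one such monoid has among its Sch\"utzenberger groups all finite groups, the group $\mathbb{Q}$, the group $\mathbb{Z}\wr\mathbb{Z}$, and Stallings's group \cite{Stallings}. Of the last three, the first is not finitely generated, the second is finitely generated but not finitely presented, and the third is finitely presented but not of type $\mathrm{FP}_3$, and so does not have FDT \cite{CO}.

\subsection*{Criteria for confluence}
Confluence is decidable for finite systems that are known to be noetherian. One might hope that the confluence of each complete system could also be certified directly, without knowing that it terminates. This is not so.

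\begin{cor}
There is no recursively enumerable set of finite rewriting systems that contains all complete systems and only confluent ones.
\end{cor}

\begin{proof}
Given a Turing machine $\mathcal{T}$, let $f_\ell(n)=n+1$. Let $f_r(n)=0$ if $\mathcal{T}$ halts on the empty input within $n$ steps, and $f_r(n)=n$ otherwise. The system $R$ of Section~\ref{sec_proof} can be constructed effectively from $\mathcal{T}$. If $\mathcal{T}$ never halts, the two functions commute and $R$ is complete. If $\mathcal{T}$ halts, then for large $n$ the word $\ell[a^n]r$ reduces to the distinct irreducible words $[\,]$ and $[a]$, so $R$ is not confluent. A set as in the statement would therefore enumerate the machines that never halt, which is impossible.
\end{proof}

\end{document}
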